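\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xv}{x_{\mathrm{v}}}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Global Existence for Incompressible\\
MHD Equations with Small Alfv\'en Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kraichnan predicted in 1965 that a strong background magnetic field weakens the nonlinear interaction in a conducting fluid. For arbitrary positive viscosity and resistivity, Jiang--Ren--Zhou recently confirmed this by constructing global solutions of the incompressible magnetohydrodynamic (MHD) equations whose $H^m$ data may be as large as $\varepsilon^{-1/3}$, where $\varepsilon$ is the Alfv\'en number. We give a short and self-contained proof of their theorem. It is one application of the contraction principle, based on a linear energy estimate and a bilinear estimate for two transport equations. No nonlinear energy estimate, local existence theory or continuation argument is needed. The proof also allows data of size $\varepsilon^{-1/2}$, and it improves the rate at which the nonlinear interaction vanishes from $\varepsilon^{1/4}$ to $\varepsilon^{1/2}$.
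\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider an incompressible conducting fluid in $\R^n$, $n=2,3$, in a uniform magnetic field parallel to the first coordinate vector $\mathbf{e}^1$. In normalized units, the velocity $v$, the perturbation $H$ of the magnetic field and the total pressure $p$ solve
\begin{equation}\label{mhd}
\begin{cases}
v_t+v\cdot\nabla v-\mu\Delta v+\nabla p=(\varepsilon^{-1}\mathbf{e}^1+H)\cdot\nabla H,\\[1mm]
H_t+v\cdot\nabla H-\nu\Delta H=(\varepsilon^{-1}\mathbf{e}^1+H)\cdot\nabla v,\\[1mm]
\dv v=\dv H=0,\\[1mm]
(v,H)|_{t=0}=(v^0,H^0).
\end{cases}
\end{equation}
Here $\mu$ is the kinematic viscosity and $\nu$ is the resistivity. The \emph{Alfv\'en number} $\varepsilon>0$ is the reciprocal of the strength of the background field.

\subsection{Motivation}

Global solutions of \eqref{mhd} with small data were obtained, among others, by He--Xu--Yu \cite{HXY}, Cai--Lei \cite{CL} and Wei--Zhang \cite{WZ}. In two dimensions with $\mu,\nu>0$, global existence holds for data of any size \cite{ST}.

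Kraichnan's prediction \cite{Kr} suggests that in either dimension large data should be admissible once $\varepsilon$ is small. Bardos--Sulem--Sulem \cite{BSS} proved this for ideal fluids in H\"older spaces. The viscous non-resistive case was treated by Zhang \cite{Zh} in two dimensions and by Jiang--Jiang \cite{JJ} in three. Cai--Cui--Jiang--Liu \cite{CCJL} handled equal coefficients by means of Alinhac's ghost weight \cite{Al}. Finally, Jiang--Ren--Zhou \cite{JRZ} reached all positive $\mu$ and $\nu$, for data subject only to
\begin{equation}\label{old}
\varepsilon\max\{\|(v^0,H^0)\|_{H^m}^2,\|(v^0,H^0)\|_{H^m}^3\}\ll1,\qquad m\geqslant3.
\end{equation}
These large data results are collected below.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline Coefficients & Main tool & References\\
\hline $\mu=\nu=0$ & hyperbolic structure & \cite{BSS}\\
\hline $\mu>0$, $\nu=0$ & oscillatory integrals; Lagrangian coordinates & \cite{Zh,JJ}\\
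\hline $\mu=\nu\geqslant0$ & ghost weight & \cite{CCJL}\\
\hline $\mu>0$, $\nu>0$ & energy method with a div-curl lemma & \cite{JRZ}\\
\hline
\end{tabular}
\end{center}
The proof in \cite{JRZ} is the only one we know for the last row. Our purpose is to give a simpler proof, which also removes the cubic term from \eqref{old}.

\subsection{Reformulation}

Let $z_\pm:=v\pm H$ be the Els\"asser variables \cite{El}, and put
\[
z:=(z_+,z_-),\qquad z^0_\pm:=v^0\pm H^0,\qquad a:=\frac{\mu+\nu}{2},\qquad b:=\frac{\mu-\nu}{2}.
\]
We use the conventions $(f\otimes g)_{ij}=f_ig_j$, $(\nabla f)_{ij}=\partial_jf_i$ and $(\dv F)_i=\sum_j\partial_jF_{ij}$. The sum and the difference of the first two equations in \eqref{mhd} are
\begin{equation}\label{els}
\partial_tz_\pm\mp\varepsilon^{-1}\partial_1z_\pm=\Delta(az_\pm+bz_\mp)-\dv(z_\pm\otimes z_\mp)-\nabla p .
\end{equation}
The whole nonlinearity is thus carried by the single matrix $z_+\otimes z_-$, and we take this matrix as the unknown. For a given matrix field $G$, set
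\[
G_+:=G,\qquad G_-:=G^\top,\qquad p_G:=(-\Delta)^{-1}\sum_{i,j}\partial_i\partial_jG_{ij},
\]
and consider the \emph{linear} problem
\begin{equation}\label{lin}
\begin{cases}
\partial_tz_\pm\mp\varepsilon^{-1}\partial_1z_\pm=\dv F_\pm,\\[1mm]
F_\pm:=\nabla(az_\pm+bz_\mp)-G_\pm-p_G\mathbb{I},\\[1mm]
z|_{t=0}=z^0,
\end{cases}
\end{equation}
where $\mathbb{I}$ is the identity matrix.

A divergence-free pair $(v,H)\in C([0,T];H^m)$, $m\geqslant3$, solves \eqref{mhd} if and only if $z$ solves \eqref{lin} with
\begin{equation}\label{fix}
G=z_+\otimes z_- .
\end{equation}
In one direction, take $p=p_G$. In the other, test \eqref{els} against a function of time. The resulting average of $\nabla(p-p_G)$ is a divergence-free gradient in $L^2$, so it vanishes.

Section~\ref{sec:res} states the results, and Sections~\ref{sec:pf1} and~\ref{sec:pf2} prove them.

\section{Main results}\label{sec:res}

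We first fix the notation.

(1) Basic notation: $x=(x_1,\xv)\in\R\times\R^{n-1}$, and $\alpha,\beta,\gamma$ are multi-indices in all $n$ variables. We write $A\lesssim B$ if $A\leqslant cB$ with $c$ depending only on $\mu$, $\nu$, $n$ and the Sobolev index in use. Such constants never depend on $\varepsilon$ or on the time interval.

(2) Norms and spaces: $H^k:=H^k(\R^n)$, with $\|f\|_k^2:=\sum_{|\alpha|\leqslant k}\|\partial^\alpha f\|_{L^2}^2$, and $H^k_\sigma$ is its divergence-free subspace. We put $L^r_TH^k:=L^r((0,T);H^k)$ and omit $T$ when $T=\infty$. Recall that $H^k$ is an algebra for $k\geqslant2$.

\subsection{Results for the Cauchy problem \eqref{mhd}}

\begin{thm}\label{thm1}
Let $n\in\{2,3\}$, $\mu,\nu>0$, and let $m\geqslant3$ be an integer. There is $\delta=\delta(\mu,\nu,n,m)\in(0,1)$ with the following property. If $v^0,H^0\in H^m_\sigma$ and $\varepsilon>0$ satisfy
\begin{equation}\label{small}
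\varepsilon\|(v^0,H^0)\|_m^2\leqslant\delta,
\end{equation}
then \eqref{mhd} has a unique solution $(v,H)\in C([0,\infty);H^m_\sigma)$. It is smooth for $t>0$, hence classical, and
\begin{equation}\label{stab}
\|(v,H)\|_{L^\infty H^m}+\|\nabla(v,H)\|_{L^2H^m}\lesssim\|(v^0,H^0)\|_m .
\end{equation}
\end{thm}

The idea of the proof is as follows. Two profiles that travel in opposite directions with speed $\varepsilon^{-1}$ overlap only briefly:
\begin{equation}\label{free}
\iint_{\R^2}|f(s+t/\varepsilon)|^2|g(s-t/\varepsilon)|^2\dd s\dd t=\frac\varepsilon2\|f\|_{L^2(\R)}^2\|g\|_{L^2(\R)}^2 .
\end{equation}
Lemma~\ref{lem:bil} shows that this gain holds in $H^m$ and survives any source $\dv F_\pm$ with $F_\pm\in L^2H^m$, provided that the waves are bounded in the parabolic energy norm. The diffusion, the pressure and the forcing in \eqref{lin} are all sources of this kind. Hence solutions of \eqref{lin} satisfy
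\[
\|z_+\otimes z_-\|_{L^2H^m}\lesssim\sqrt\varepsilon\,\big(\|z^0\|_m+\|G\|_{L^2H^m}\big)^2 ,
\]
and \eqref{fix} can be solved by iteration when $\sqrt\varepsilon\|z^0\|_m$ is small.

The same bound measures the distance to the linear flow.

\begin{thm}\label{thm2}
Let $(v,H)$ be the solution in Theorem~\ref{thm1}, and let $(v^{\mathrm L},H^{\mathrm L})\in C([0,\infty);H^m_\sigma)$ solve
\begin{equation}\label{linear}
v^{\mathrm L}_t-\mu\Delta v^{\mathrm L}=\varepsilon^{-1}\partial_1H^{\mathrm L},\qquad
H^{\mathrm L}_t-\nu\Delta H^{\mathrm L}=\varepsilon^{-1}\partial_1v^{\mathrm L}
\end{equation}
with the same initial data. Then $(v^{\mathrm d},H^{\mathrm d}):=(v-v^{\mathrm L},H-H^{\mathrm L})$ satisfies
\begin{equation}\label{err}
\|(v^{\mathrm d},H^{\mathrm d})\|_{L^\infty H^m}+\|\nabla(v^{\mathrm d},H^{\mathrm d})\|_{L^2H^m}\lesssim\varepsilon^{1/2}\|(v^0,H^0)\|_m^2 .
\end{equation}
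\end{thm}

\subsection{Results for the rescaled system}

The main theorem of \cite{JRZ} is stated for $(u,h)(x,t):=\varepsilon(v,H)(x,\varepsilon t)$. This change of variables turns \eqref{mhd} into
\begin{equation}\label{resc}
\begin{cases}
u_t+u\cdot\nabla u-\varepsilon\mu\Delta u+\nabla q=(\mathbf{e}^1+h)\cdot\nabla h,\\[1mm]
h_t+u\cdot\nabla h-\varepsilon\nu\Delta h=(\mathbf{e}^1+h)\cdot\nabla u,\\[1mm]
\dv u=\dv h=0,\qquad (u,h)|_{t=0}=\varepsilon(v^0,H^0).
\end{cases}
\end{equation}
Since $\sqrt\varepsilon\|\nabla(u,h)\|_{L^2H^m}=\varepsilon\|\nabla(v,H)\|_{L^2H^m}$, Theorem~\ref{thm1} takes the following form.

\begin{cor}\label{cor}
Under the assumptions of Theorem~\ref{thm1}, problem \eqref{resc} has a unique global classical solution $(u,h)\in C([0,\infty);H^m_\sigma)$, and
\[
\|(u,h)\|_{L^\infty H^m}+\sqrt\varepsilon\|\nabla(u,h)\|_{L^2H^m}\lesssim\varepsilon\|(v^0,H^0)\|_m .
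\]
\end{cor}

\begin{rem}
Corollary~\ref{cor} is \cite[Theorem 2.1]{JRZ}, with \eqref{old} weakened to \eqref{small}. By \eqref{small}, the right side of \eqref{err} is at most $\varepsilon^{1/4}\|(v^0,H^0)\|_m^{3/2}$, so Theorems 2.2 and 2.3 of \cite{JRZ} follow as well. That paper goes on to study the pointwise limit $\varepsilon\to0$ through the fundamental solution of \eqref{linear}. We do not revisit that part.
\end{rem}

\subsection{Comparison with earlier arguments}

The mechanism \eqref{free} is classical and underlies \cite{BSS}. For a recent Fourier version in the local theory of ideal MHD, see \cite{Gi} and the references there. The functional $M$ in the proof of Lemma~\ref{lem:bil} is an interaction potential of the type introduced by Glimm \cite{Gl} and used by Bony \cite{Bo} and Planchon--Vega \cite{PV}. Differentiating such a functional also gives Zhou's div-curl lemma; see \cite[Lemma 2.1]{WaZ}.

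The closest work is \cite{JRZ}. From it we take the idea of estimating the interaction of energy densities integrated over the hyperplanes $x_1=\mathrm{const}$. The integration by parts in \eqref{ident} and the one-dimensional inequality in \eqref{weights} also appear there, applied to the diffusion terms.

The argument of \cite{JRZ} pairs derivatives of order $m$ with derivatives of order $m-1$, and estimates the diffusion, the pressure and the quadratic terms separately. It is closed by a nonlinear $H^m$ energy estimate with a case analysis, followed by local theory and a bootstrap.

We make two changes. First, all sources are kept together as one divergence. Second, the derivative that falls on the weight is measured in $L^2$ in time rather than in $L^\infty$, so both waves may carry $m$ derivatives. The bilinear estimate then controls the entire nonlinearity and no longer involves the MHD system, which makes the remaining steps unnecessary. The cubic term in \eqref{old} disappears because the quadratic sources are now bounded by the bilinear estimate itself.

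\section{Proof of Theorem~\ref{thm1}}\label{sec:pf1}

\subsection{A linear energy estimate}

\begin{lem}\label{lem:lin}
Let $k\geqslant0$ be an integer, $0<T\leqslant\infty$, $z^0_\pm\in H^k_\sigma$ and $G\in L^2_TH^k$. Then \eqref{lin} has a unique solution $z\in C([0,T);H^k)$. The fields $z_\pm$ are divergence-free, and
\begin{equation}\label{energy}
\|z\|_{L^\infty_TH^k}+\|\nabla z\|_{L^2_TH^k}+\|(F_+,F_-)\|_{L^2_TH^k}\lesssim\|z^0\|_k+\|G\|_{L^2_TH^k}.
\end{equation}
\end{lem}

\begin{proof}
Put $\Pi_\pm:=G_\pm+p_G\mathbb{I}$. Since $\widehat{p_G}=-|\xi|^{-2}\xi^\top\widehat G\xi$, we have $|\widehat\Pi_\pm|\lesssim|\widehat G|$ and $\xi^\top\widehat\Pi_\pm\xi=0$. In Fourier variables, \eqref{lin} is the linear ordinary differential system
\[
\partial_t\widehat z_\pm=\pm\mathrm{i}\varepsilon^{-1}\xi_1\widehat z_\pm-|\xi|^2(a\widehat z_\pm+b\widehat z_\mp)-\mathrm{i}\widehat\Pi_\pm\xi ,
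\]
which is uniquely solvable for almost every $\xi$. The pair $\xi\cdot\widehat z_\pm$ solves the homogeneous system with zero data, so it vanishes.

Take the real part of the inner product with $\widehat z_\pm$ and sum over the signs. The terms containing $\varepsilon$ drop out, and $a-|b|=\min\{\mu,\nu\}$, so
\[
\tfrac12\partial_t|\widehat z|^2+\min\{\mu,\nu\}|\xi|^2|\widehat z|^2\lesssim|\widehat G|\,|\xi|\,|\widehat z| .
\]
Young's inequality gives
\[
\sup_{0\leqslant t<T}|\widehat z|^2+\int_0^T|\xi|^2|\widehat z|^2\dd t\lesssim|\widehat{z^0}|^2+\int_0^T|\widehat G|^2\dd t .
\]
Integrating against $(1+|\xi|^2)^k\dd\xi$ bounds the first two terms in \eqref{energy}, and continuity in time follows by dominated convergence. The third term is bounded by the definition of $F_\pm$.
\end{proof}

\subsection{A bilinear estimate}

\begin{lem}\label{lem:bil}
Let $m\geqslant3$. Suppose that the vector fields $f_\pm\in C([0,\infty);H^m)$ satisfy
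\begin{equation}\label{transport}
\partial_tf_\pm\mp\varepsilon^{-1}\partial_1f_\pm=\dv F_\pm
\end{equation}
for some matrix fields $F_\pm$, and that
\[
N_\pm:=\|f_\pm\|_{L^\infty H^m}+\|\nabla f_\pm\|_{L^2H^m}+\|F_\pm\|_{L^2H^m}<\infty .
\]
Then
\begin{equation}\label{bil}
\|f_+\otimes f_-\|_{L^2H^m}\lesssim\sqrt\varepsilon\,N_+N_- .
\end{equation}
\end{lem}

\begin{proof}
Mollification in $x$ preserves \eqref{transport} and does not increase $N_\pm$. By Fatou's lemma we may therefore assume that $f_\pm$, $\partial_tf_\pm$ and $F_\pm$ lie in $L^2_TH^k$ for all finite $k$ and $T$. This justifies the computations below. Define
\[
\rho_\pm(x_1,t):=\sum_{|\alpha|\leqslant m}\int_{\R^{n-1}}|\partial^\alpha f_\pm|^2\dd\xv .
\]

(1) If $|\beta|+|\gamma|\leqslant m$, then one of $|\beta|$, $|\gamma|$ is at most $m-2$, because $m\geqslant3$. Applying $H^2(\R^{n-1})\hookrightarrow L^\infty(\R^{n-1})$ to the corresponding factor gives
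\begin{equation}\label{slice}
\int_{\R^{n-1}}|\partial^\beta f_+|^2|\partial^\gamma f_-|^2\dd\xv\lesssim\rho_+\rho_- .
\end{equation}
By the Leibniz rule,
\begin{equation}\label{prod}
\|f_+\otimes f_-\|_m^2\lesssim\int_\R\rho_+\rho_-\dd x_1 .
\end{equation}

(2) Weight each wave by the energy of the other wave that it has yet to meet:
\[
W_+(x_1,t):=\int_{-\infty}^{x_1}\rho_-(s,t)\dd s,\qquad W_-(x_1,t):=\int_{x_1}^{\infty}\rho_+(s,t)\dd s .
\]
Then $\partial_1W_\pm=\pm\rho_\mp$. Since $\rho_\mp\leqslant\frac12\int_\R|\partial_1\rho_\mp|\dd x_1$, we have
\begin{equation}\label{weights}
0\leqslant W_\pm\leqslant\|f_\mp\|_m^2,\qquad|\partial_1W_\pm|\leqslant\|f_\mp\|_m\|\nabla f_\mp\|_m .
\end{equation}
The functional
\[
M(t):=\iint_{s<r}\rho_+(r,t)\rho_-(s,t)\dd r\dd s
\]
satisfies $0\leqslant M\leqslant N_+^2N_-^2$ and $M'=\sum_\pm\int_\R W_\pm\partial_t\rho_\pm\dd x_1$. By \eqref{transport},
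\[
\partial_t\rho_\pm=\pm\varepsilon^{-1}\partial_1\rho_\pm+2\sum_{|\alpha|\leqslant m}\int_{\R^{n-1}}\partial^\alpha f_\pm\cdot\dv\partial^\alpha F_\pm\dd\xv .
\]
Substituting this into $M'$ and integrating by parts once, we obtain
\begin{equation}\label{ident}
M'+\frac2\varepsilon\int_\R\rho_+\rho_-\dd x_1=-2\sum_\pm\sum_{|\alpha|\leqslant m}\int_{\R^n}\nabla(W_\pm\partial^\alpha f_\pm):\partial^\alpha F_\pm\dd x .
\end{equation}
By \eqref{weights}, the right side is at most
\[
2\sum_\pm\Big(\|f_\mp\|_m^2\|\nabla f_\pm\|_m+\|f_\mp\|_m\|f_\pm\|_m\|\nabla f_\mp\|_m\Big)\|F_\pm\|_m .
\]
Each product contains two factors bounded in time and two factors square integrable in time. The time integral of this expression is therefore at most $8N_+^2N_-^2$. Integrating \eqref{ident} yields
\[
\int_0^\infty\!\!\int_\R\rho_+\rho_-\dd x_1\dd t\leqslant\frac92\,\varepsilon N_+^2N_-^2 ,
\]
and \eqref{bil} follows from \eqref{prod}.
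\end{proof}

\subsection{A contraction argument}

\emph{Existence and stability.} Put $A:=\|z^0\|_m=\sqrt2\,\|(v^0,H^0)\|_m$ and
\[
\mathcal{B}:=\{G\in L^2H^m:\ \|G\|_{L^2H^m}\leqslant A\}.
\]
For $G\in\mathcal{B}$, let $z[G]$ be the solution of \eqref{lin} on $[0,\infty)$, and define
\[
\Phi(G):=z_+[G]\otimes z_-[G].
\]
If $G,\widetilde G\in\mathcal{B}$, then $w:=z[G]-z[\widetilde G]$ solves \eqref{lin} with zero data and forcing $G-\widetilde G$, and
\[
\Phi(G)-\Phi(\widetilde G)=w_+\otimes z_-[G]+z_+[\widetilde G]\otimes w_- .
\]
Lemmas~\ref{lem:lin} and~\ref{lem:bil} thus give a constant $c_0=c_0(\mu,\nu,n,m)\geqslant1$ such that
\begin{align}
\|\Phi(G)\|_{L^2H^m}&\leqslant c_0\sqrt\varepsilon A^2,\label{map}\\
\|\Phi(G)-\Phi(\widetilde G)\|_{L^2H^m}&\leqslant c_0\sqrt\varepsilon A\,\|G-\widetilde G\|_{L^2H^m}.\nonumber
\end{align}
Choose $\delta:=1/(8c_0^2)$. Then \eqref{small} gives $c_0\sqrt\varepsilon A\leqslant1/2$, so $\Phi$ is a contraction of $\mathcal{B}$ into itself. Its fixed point $G$ satisfies \eqref{fix} with $z=z[G]$. This is a global solution of \eqref{mhd}, and \eqref{stab} follows from \eqref{energy}.

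\emph{Uniqueness.} Let $z,\widetilde z\in C([0,T];H^m_\sigma)$ be two solutions with the same data. Their difference $w$ solves \eqref{lin} with zero data and forcing $w_+\otimes z_-+\widetilde z_+\otimes w_-$. By \eqref{energy} and the algebra property,
\[
\|w(t)\|_m^2\lesssim\|(z,\widetilde z)\|_{L^\infty_TH^m}^2\int_0^t\|w\|_m^2\dd\tau ,
\]
so $w=0$ by Gronwall's inequality.

\emph{Smoothness.} Suppose that
\[
z\in C((0,\infty);H^k)\cap L^2_{\mathrm{loc}}((0,\infty);H^{k+1}),
\]
which we know for $k=m$. The algebra property of $H^k$ gives $z_+\otimes z_-\in L^2_{\mathrm{loc}}((0,\infty);H^{k+1})$. Also $z(t_0)\in H^{k+1}$ for almost every $t_0>0$. Lemma~\ref{lem:lin}, started at such times $t_0$, gives the same assertion with $k+1$ in place of $k$. Hence $z$ and $p_G$ belong to $C((0,\infty);H^k)$ for every $k$, and \eqref{els} then gives smoothness in time. Theorem~\ref{thm1} is proved. \qed

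\begin{rem}
The proof also covers $m=2$. The only new case in \eqref{slice} is $|\beta|=|\gamma|=1$, and it follows from $H^1(\R^{n-1})\hookrightarrow L^4(\R^{n-1})$.
\end{rem}

\section{Proof of Theorem~\ref{thm2}}\label{sec:pf2}

In Els\"asser variables, \eqref{linear} is \eqref{lin} with zero forcing, so $v^{\mathrm L}\pm H^{\mathrm L}=z_\pm[0]$. Let $G=\Phi(G)$ be the fixed point found above. Then $v^{\mathrm d}\pm H^{\mathrm d}=z_\pm[G]-z_\pm[0]$ solves \eqref{lin} with zero data and forcing $G$. By \eqref{map}, $\|G\|_{L^2H^m}\leqslant c_0\sqrt\varepsilon A^2$, and \eqref{energy} gives \eqref{err}. \qed

\end{document}
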